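\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\mathsf{#1}}

\title{Correlation inequalities, truncated moment sequences,\\ and Hilbert's tenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The FKG inequality is a polynomial inequality between the mixed moments of two increasing functions. It is shown that no algorithm decides which inequalities of this kind are true, even for product measures and for moments of bounded order. Consequently, no sound and effective system of rules produces all of them. The same holds for the moment inequalities of positively quadrant dependent, associated, left tail decreasing, and max-infinitely divisible laws on the unit square. Already the moments of order at most eight admit no finite polynomial description for any of these families.

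In contrast, the stochastically increasing and the totally positive laws are shown to have semialgebraic moment sets and decidable moment inequalities. The negative results rest on a model with rare independent shocks, whose mixed moments detect the frequencies present in a Fourier series.

\medskip\noindent
\emph{Keywords:} FKG inequality, positive dependence, truncated moment problem, shock model, undecidability

\noindent
\emph{MSC:} 60E15, 62H20, 44A60, 03D35
\end{abstract}

\section{Introduction}

The possible values of the first $D$ moments of a random variable on $[0,1]$ are described by finitely many polynomial inequalities, see \cite{KS}. A finite description also exists for random vectors on a cube. By the Richter--Tchakaloff theorem, any finite list of moments is reproduced by a law with a bounded number of atoms, see \cite{Schm}. Thus a polynomial inequality between moments is a statement about finitely many real numbers, and it can be decided by Tarski's algorithm \cite{Tarski}. This reduction is discussed in \cite{KMV}, where sums of squares certificates for such inequalities are developed.

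Positive dependence creates further inequalities. The basic one, $\E[fg]\ge\E[f]\,\E[g]$ for increasing functions $f,g$ on $\{0,1\}^n$, is proved in \cite{Harris} for product measures and in \cite{FKG} for log-supermodular measures. The related notions of dependence go back to \cite{Lehmann,EPW,EP}. The search for inequalities of higher order has been slow. Inequalities for three, four, and five functions are proposed in \cite{Richards}; their status is explained in \cite{Kahn}. An infinite family is conjectured in \cite{Sahi}, and special cases are proved in \cite{LS}. For limits of increasing functions of independent variables, \cite{Kahn} points out how hard it is to prove anything that goes beyond association. Inequalities that do so are found in \cite{Gladkov,GZ}. This raises the question whether the true inequalities can be determined once and for all. In the smallest case it reads as follows. Given a polynomial $Q$ with rational coefficients, can one decide whether
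\begin{equation}\label{eq:problem}
Q\big(\E[f^ig^j]:\ i+j\le D\big)\ \ge\ 0
\end{equation}
holds for every $n$, every product (resp.\ log-supermodular) measure on $\{0,1\}^n$, and all increasing $f,g:\{0,1\}^n\to[0,1]$? We have not found this decision problem treated in the literature.

The corresponding question for homomorphism densities of graphs is answered negatively in \cite{HN}. Further undecidability theorems concern weighted graphs \cite{BRW}, power sums and symmetric functions \cite{ABDR,DS}, and the truncated moment problem on $\Z^d$ \cite{Zd}. We follow the general plan of \cite{HN}, which is to locate a copy of the integers among the feasible values, to add a penalty, and to invoke Hilbert's tenth problem. The difficulty lies in the first step. In the cited works, the integers come from the prescribed support or from quantities that are nonlinear in the underlying object. In \eqref{eq:problem}, every moment is linear in the law of $(f,g)$, and the support may be anywhere in the square. Our results are as follows.

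\begin{itemize}
\item \textbf{Undecidability:} No algorithm decides \eqref{eq:problem}, even if $D$ and the degree of $Q$ are bounded by a suitable constant. A single reduction covers every class of laws between the finite shock models and the positively quadrant dependent laws (see Theorem \ref{thm:main} and Corollary \ref{cor:undec}). The number two of functions is minimal. If the range of the functions is unrestricted, five suffice (see Corollary \ref{cor:unbounded}).
\item \textbf{No complete calculus:} Every sound and effective proof system misses a true inequality of the form \eqref{eq:problem}. The dimension $n$ of a smallest counterexample has no computable bound (see Corollary \ref{cor:calculus}).
\item \textbf{Moment sets:} For each of these classes, the set of moments of order at most eight is not semialgebraic (see Theorem \ref{thm:nonsemi}). The tool is a quantitative link between mixed moments and squared Fourier coefficients (see Theorem \ref{thm:spectral}).
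\item \textbf{Decidable families:} Stochastically increasing and totally positive laws obey a theorem of Richter--Tchakaloff type (see Theorem \ref{thm:dec}). In the notation of Definition \ref{def:classes}, the classical hierarchy of \cite{Lehmann,EP} therefore splits as
\[
\underbrace{\cl{TP}_2\ \subset\ \cl{SI}}_{\text{decidable}}\ \subset\ \underbrace{\cl{LTD}\ \subset\ \cl{AS}\ \subset\ \cl{PQD}}_{\text{undecidable}}.
\]
\end{itemize}

\section{Positively dependent laws and their moment sets}\label{sec:classes}

This section introduces the families under study and treats the two decidable ones. Throughout, $(X,Y)$ has law $\mu$ on $[0,1]^2$, ``increasing'' is meant in the weak sense, $\N:=\{1,2,\ldots\}$, and $\N_0:=\N\cup\{0\}$.

\begin{definition}[Moment polynomial]
A \emph{moment polynomial of order $D$} is a polynomial $Q$ with rational coefficients in the quantities $\E[X^iY^j]$, $i+j\le D$. Its value is denoted by $Q(\mu)$. It is \emph{valid} on a class $\mathcal C$ of laws if $Q(\mu)\ge0$ for all $\mu\in\mathcal C$. The \emph{moment set} $\mathcal M_D(\mathcal C)$ consists of the vectors $(\E[X^iY^j])_{i+j\le D}$ with $\mu\in\mathcal C$.
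\end{definition}

A set is \emph{semialgebraic} if it is a finite Boolean combination of sets defined by polynomial inequalities. We use two results of \cite{Tarski}. A set defined from semialgebraic sets by quantifying over real variables is semialgebraic, and the truth of first-order sentences about the ordered field of real numbers is decidable.

\begin{definition}[Dependence classes]\label{def:classes}\mbox{}
\begin{itemize}
\item $\cl{PQD}$ (positively quadrant dependent): $\Prob(X>x,Y>y)\ge\Prob(X>x)\,\Prob(Y>y)$ for all $x,y$. Equivalently, the same inequality holds with both signs $>$ replaced by $\le$.
\item $\cl{AS}$ (associated): any two bounded increasing functions of $(X,Y)$ have non-negative covariance.
\item $\cl{LTD}$ (left tail decreasing): $\Prob(Y\le y\mid X\le x)$ decreases in $x$ for each $y$.
\item $\cl{MID}$ (max-infinitely divisible): all positive powers of the joint distribution function are distribution functions.
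\item $\cl{FKG}$: $(X,Y)=(f(\xi),g(\xi))$ for some $n$, some increasing $f,g:\{0,1\}^n\to[0,1]$, and a random vector $\xi$ whose mass function satisfies $w(a\vee b)\,w(a\wedge b)\ge w(a)\,w(b)$. The subclass in which $\xi$ has independent components is denoted by $\cl{IND}$.
\item $\cl{SH}$ (finite shock models): $X=\max_{i\le n}a_i\xi_i$ and $Y=\max_{i\le n}b_i\xi_i$, with constants $a_i,b_i\in[0,1]$ and independent Bernoulli variables $\xi_i$ such that $q_i:=\Prob(\xi_i=0)>0$.
\item $\cl{TP}_2$ (totally positive): for all subintervals $I_1<I_2$ and $I_1'<I_2'$ of $[0,1]$,
\begin{equation}\label{eq:tp2}
\mu(I_1\times I_1')\,\mu(I_2\times I_2')\ \ge\ \mu(I_1\times I_2')\,\mu(I_2\times I_1').
\end{equation}
\item $\cl{SI}$ ($Y$ stochastically increasing in $X$): \eqref{eq:tp2} holds whenever $I_1'\cup I_2'=[0,1]$.
\end{itemize}
A class is called \emph{admissible} if it is contained in $\cl{PQD}$ and its weak closure contains $\cl{SH}$.
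\end{definition}

\begin{lemma}[Admissible classes]\label{lem:adm}
The classes $\cl{SH}$, $\cl{IND}$, $\cl{FKG}$, $\cl{MID}$, $\cl{LTD}$, $\cl{AS}$, and $\cl{PQD}$ are admissible.
\end{lemma}
\begin{proof}
We have $\cl{SH}\subseteq\cl{IND}\subseteq\cl{FKG}\subseteq\cl{AS}\subseteq\cl{PQD}$, where the third inclusion is the FKG inequality \cite{FKG}. For a law in $\cl{SH}$ and $x,y\ge0$, the product formula for independent shocks (cf.\ \cite{MO}, and \cite{MSS} in discrete time) takes the form
\[
\Prob(X\le x,Y\le y)=\prod_{i:\ a_i>x\text{ or }b_i>y}q_i .
\]
Its $t$-th power is obtained by replacing $q_i$ with $q_i^t$, so $\cl{SH}\subseteq\cl{MID}$. Moreover, $\Prob(Y\le y\mid X\le x)$ is the product of the $q_i$ with $a_i\le x$ and $b_i>y$, so $\cl{SH}\subseteq\cl{LTD}$. Comparison with $x=1$ gives $\cl{LTD}\subseteq\cl{PQD}$. Finally, a max-infinitely divisible distribution function $H$ with margins $H_1,H_2$ satisfies $H^t\ge H_1^t+H_2^t-1$ for all $t>0$. Letting $t\downarrow0$ yields $H\ge H_1H_2$.
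\end{proof}

Condition \eqref{eq:tp2} is preserved when the rows of a probability table are reweighted. This is the starting point of the following result.

\begin{theorem}[Decidable families]\label{thm:dec}
Let $\mathcal C$ be $\cl{TP}_2$ or $\cl{SI}$, and let $k:=\binom{D+2}{2}$. Every point of $\mathcal M_D(\mathcal C)$ is attained by a law in $\mathcal C$ carried by a $k\times k^2$ grid. The set $\mathcal M_D(\mathcal C)$ is compact and semialgebraic, and validity of moment polynomials on $\mathcal C$ is decidable.
\end{theorem}
\begin{proof}
See Appendix \ref{app:A}.
\end{proof}

\section{Rare shocks and Fourier coefficients}\label{sec:spectral}

In this section, we extract a copy of the positive integers from the moments of a positively dependent pair. Put
\[
\lambda_m:=(2\pi m)^{-2},\qquad \Lambda:=\{\lambda_m: m\in\N\}.
\]
For a finite measure $\sigma$ on $\Lambda$, write $s_j(\sigma):=\int x^j\,\sigma(dx)$. To a finite measure $\nu$ on $[0,1]$ we attach its \emph{spectrum}
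\[
\sigma_\nu:=\sum_{m\in\N}\lambda_m^2\,\Big|\int e^{2\pi\mathrm i mz}\,\nu(dz)\Big|^2\,\delta_{\lambda_m}.
\]
Since $\sum_m\lambda_m^2<1$, we have $0\le s_j(\sigma_\nu)\le\nu([0,1])^2$ for all $j\in\N_0$.

These moments are quadratic forms in $\nu$ with explicit kernels, which are familiar from periodic smoothing splines \cite{CW}. Let $B_n$ be the $n$-th Bernoulli polynomial, and put
\[
K_j(r):=\frac{(-1)^{j+1}}{2\,(2j+4)!}\,B_{2j+4}(r),\qquad j\in\N_0 .
\]
This polynomial has rational coefficients. On $[0,1]$, it equals $\sum_m\lambda_m^{j+2}\cos(2\pi mr)$, see \cite[(24.8.1)]{DLMF}. Hence $K_j'(0)=0$, and
\begin{equation}\label{eq:kernel}
s_j(\sigma_\nu)=\iint K_j(|z-z'|)\,\nu(dz)\,\nu(dz').
\end{equation}

We use the coordinates
\[
T:=2X-1\in[-1,1],\qquad U:=2-2Y\in[0,2],\qquad R:=T-U\in[-3,1],
\]
and the weight $W:=1+R/3=2(X+Y)/3\in[0,4/3]$. The following example explains their meaning.

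\begin{example}[Range of a Poisson sample]\label{ex:poisson}
Let $\nu$ be a probability measure on $[0,1]$, and let $\Pi$ be a Poisson process with intensity $\tau\nu$, $\tau>0$. Denote by $\mu_{\nu,\tau}$ the law of
\[
X:=\max_{z\in\Pi}\frac{1+z}{2},\qquad Y:=\max_{z\in\Pi}\Big(1-\frac z2\Big),\qquad\text{where }\max\emptyset:=0 .
\]
If $\Pi$ is empty, then $R=-3$ and $W=0$. Otherwise, $T$ is the largest point, $U$ is the smallest point, and $R$ is the range of $\Pi$. Rounding the points down to multiples of $1/n$ changes $X$ and $Y$ by at most $1/n$ and produces a law in $\cl{SH}$. Hence $\mu_{\nu,\tau}$ lies in the weak closure of every admissible class.
\end{example}

Let $\mathcal P$ be the set of polynomials $\psi$ with rational coefficients such that $\psi(0)=\psi'(0)=\psi(-3)=0$. In Example \ref{ex:poisson}, $\psi(R)$ vanishes unless $\Pi$ has at least two points. For small $\tau$, its mean is therefore close to a quadratic form in $\nu$. We shall need
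\[
\varphi(r):=9r^2-r^4,\qquad \psi_j(r):=K_j(r)-\alpha_j-\beta_jr^2,
\]
where $\alpha_j:=K_j(0)$ and $\beta_j:=(K_j(-3)-K_j(0))/9$. All these polynomials belong to $\mathcal P$.

\begin{definition}[Test statistics]\label{def:stat}
Let $m_j:=\E[WT^j]$ and $\eps:=m_0\in[0,4/3]$. Define the moment polynomials
\begin{align*}
S_j&:=\alpha_j\,\eps^2+2\beta_j\,(m_0m_2-m_1^2)+2\,\E[\psi_j(R)],\qquad j\in\N_0,\\
\Delta&:=\E[\varphi(R)]-9\,(m_0m_2-m_1^2)+(m_0m_4-4m_1m_3+3m_2^2),\\
\Theta&:=\Delta^2+\eps^5 .
\end{align*}
The order of $S_j$ is $2j+4$, and the order of $\Delta$ and $\Theta$ is $5$.
\end{definition}

The role of $\Delta$ is the following. Quadrant dependence allows double shocks to be more frequent than under independence, but not less frequent. The kernel $\varphi(z-z')$ is a polynomial, so its value under independence can be computed from the $m_j$, and $\Delta$ records the excess. Since the excess has a sign, this one number controls it for all kernels at once.

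\begin{theorem}[Mixed moments and spectra]\label{thm:spectral}\mbox{}
\begin{itemize}
\item[(i)] There are integers $C_j\ge1$, computable from $j$, with the following property. For every $\mu\in\cl{PQD}$, there is a measure $\nu$ on $[0,1]$ of total mass $\eps$ such that
\[
|S_j-s_j(\sigma_\nu)|\le C_j\sqrt\Theta\qquad\text{for all }j\in\N_0 .
\]
\item[(ii)] For every probability measure $\nu$ on $[0,1]$, the laws $\mu_{\nu,\tau}$ satisfy, as $\tau\downarrow0$,
\[
\eps=\tau+O(\tau^2),\qquad S_j=\tau^2s_j(\sigma_\nu)+O(\tau^3),\qquad \Delta=O(\tau^3),\qquad\Theta=O(\tau^5).
\]
\item[(iii)] Every finitely supported finite measure on $\Lambda$ is a positive multiple of $\sigma_\nu$ for some probability measure $\nu$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix \ref{app:B}.
\end{proof}

\begin{example}[An inequality from a gap]
The polynomial $(x-\frac1{100})(x-\frac1{50})$ is positive on $\Lambda$, because $\lambda_2<\frac1{100}<\frac1{50}<\lambda_1$. Hence every law in $\cl{PQD}$ satisfies
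\[
S_2-\tfrac{3}{100}\,S_1+\tfrac1{5000}\,S_0\ \ge\ -(C_0+C_1+C_2)\sqrt\Theta .
\]
\end{example}

Each of the infinitely many gaps of $\Lambda$ gives an inequality of this kind. The next theorem shows that they cannot be absorbed into a finite description of the moment set.

\begin{theorem}[No finite description]\label{thm:nonsemi}
If $\mathcal C$ is admissible, then $\mathcal M_8(\mathcal C)$ is not semialgebraic.
\end{theorem}
\begin{proof}
See Appendix \ref{app:B}.
\end{proof}

For laws with at most $k$ atoms, membership in $\cl{PQD}$ is a semialgebraic condition on the locations and the weights. So there is no $k$ for which every point of $\mathcal M_8(\cl{PQD})$ is attained by a law in $\cl{PQD}$ with at most $k$ atoms. This contrasts with Theorem \ref{thm:dec}.

\section{Undecidable families}\label{sec:undec}

We now turn a Diophantine equation into a moment inequality. This is done first for measures on $\Lambda$, and then for laws on the square.

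\subsection{Relation to Diophantine equations}

\begin{proposition}[Moments on $\Lambda$]\label{prop:dioph}
From $P\in\Z[n_1,\ldots,n_r]$, one can compute an integer polynomial $J$ in $s_0,\ldots,s_L$, homogeneous of even degree $e\ge2$, with the following properties.
\begin{itemize}
\item[(i)] If $P$ has no zero in $\Z^r$, then $J(s_0(\sigma),\ldots,s_L(\sigma))\ge0$ for every finite measure $\sigma$ on $\Lambda$.
\item[(ii)] If $P$ has a zero in $\Z^r$, then $J(s_0(\sigma),\ldots,s_L(\sigma))<0$ for some finitely supported finite measure $\sigma$ on $\Lambda$.
\end{itemize}
The numbers $L$ and $e$ are bounded in terms of $r$ and the degree of $P$.
\end{proposition}
\begin{proof}
See Appendix \ref{app:C}.
\end{proof}

\subsection{Construction of the inequality}

Let $J$, $L$, and $e$ be as in Proposition \ref{prop:dioph}, and let $\|J\|$ be the sum of the absolute values of the coefficients of $J$. With $C:=\max_{j\le L}C_j$ and $M:=e\,\|J\|\,(2C)^e$, define the moment polynomial
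\begin{equation}\label{eq:Q}
Q_P:=J(S_0,\ldots,S_L)^3+M^3\,\Theta\,(\eps^4+\Theta)^{3e/2-1}.
\end{equation}
It is computable from $P$.

\begin{theorem}[Reduction]\label{thm:main}\mbox{}
\begin{itemize}
\item[(i)] If $P$ has no integer zero, then $Q_P(\mu)\ge0$ for all $\mu\in\cl{PQD}$.
\item[(ii)] If $P$ has an integer zero, then every admissible class contains a law $\mu$ with $Q_P(\mu)<0$.
\end{itemize}
\end{theorem}
\begin{proof}
See Appendix \ref{app:C}.
\end{proof}

\begin{corollary}[Undecidability]\label{cor:undec}
There is a constant $D$ such that, for every admissible class $\mathcal C$, no algorithm decides whether a moment polynomial of order and degree at most $D$ is valid on $\mathcal C$. For $\cl{IND}$ and $\cl{FKG}$, that is, for problem \eqref{eq:problem}, validity is $\Pi^0_1$-complete.
\end{corollary}
\begin{proof}
By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Mat}, there is an integer polynomial $P(a,n_1,\ldots,n_r)$ such that $P(a,\cdot)$ has an integer zero exactly when the $a$-th Turing machine halts. The polynomials $Q_{P(a,\cdot)}$ have bounded order and degree. By Theorem \ref{thm:main}, $Q_{P(a,\cdot)}$ is valid on $\mathcal C$ exactly when that machine does not halt. For each fixed $n$, the existence of a counterexample to \eqref{eq:problem} on $\{0,1\}^n$ is decidable by \cite{Tarski}. Hence the polynomials that are not valid on $\cl{IND}$ (resp.\ $\cl{FKG}$) are recursively enumerable.
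\end{proof}

\begin{corollary}[No complete calculus]\label{cor:calculus}
Consider a proof system whose theorems are recursively enumerable and which proves only true inequalities of the form \eqref{eq:problem}. Then some true inequality of this form has no proof in the system. Moreover, for false inequalities, the least $n$ admitting a counterexample is not bounded by a computable function of $Q$.
\end{corollary}
\begin{proof}
The true inequalities form a $\Pi^0_1$-complete set, which is not recursively enumerable. A computable bound on $n$, combined with \cite{Tarski}, would decide \eqref{eq:problem}.
\end{proof}

The restriction to functions with values in $[0,1]$ can be removed at the cost of three auxiliary functions.

\begin{corollary}[Functions with unrestricted range]\label{cor:unbounded}
No algorithm decides whether a polynomial inequality with rational coefficients in the mixed moments of five increasing real-valued functions holds for all product measures on all cubes $\{0,1\}^n$. The same is true for non-negative functions, and for log-supermodular measures.
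\end{corollary}
\begin{proof}
See Appendix \ref{app:C}.
\end{proof}

\begin{remark}[Further classes]
A Bernoulli variable with a dyadic parameter is an increasing function of fair bits. The laws of increasing pairs under the uniform measures on $\{0,1\}^n$ therefore form an admissible class, too. Reflecting one or both coordinates acts on moments by a rational affine map. Hence undecidability also holds for right tail increasing, min-infinitely divisible, and negatively quadrant dependent laws.
\end{remark}

\begin{remark}[Scope]
For a single function, every finitely supported law on $[0,1]$ occurs, so the problem is decidable. The polynomials $Q_P$ involve high powers of $f$ and $g$. Our argument therefore does not apply to inequalities between the probabilities of finitely many increasing \emph{events}. It says nothing about the truth of the conjecture in \cite{Sahi}, and we do not know whether the problem for events is decidable.
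\end{remark}

\appendix

\section{Proofs from Section \ref{sec:classes}}\label{app:A}

\noindent\textsc{Proof of Theorem \ref{thm:dec}.}
A finitely supported law is a table $w(x,y)$. It lies in $\cl{TP}_2$ if and only if all $2\times2$ minors are non-negative. It lies in $\cl{SI}$ if and only if
\[
\sum_{y'\le y}w(x,y')\sum_{y'>y}w(x',y')\ \ge\ \sum_{y'>y}w(x,y')\sum_{y'\le y}w(x',y')\qquad\text{for all }x<x'\text{ and all }y .
\]
Indeed, these conditions are special cases of \eqref{eq:tp2}, and they imply \eqref{eq:tp2} by summation. We call them the table conditions.

Let such a table be given. Its moment vector in $\mathbb R^k$ is the sum of the contributions of the rows. By Carath\'eodory's theorem for cones, it is also a non-negative combination of at most $k$ of these contributions. Reweight the rows accordingly. This preserves the table conditions, and it preserves the total mass, which is one of the moments. So we may assume that there are at most $k$ rows. For $\cl{TP}_2$, the same argument then reduces the number of columns to at most $k$.

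For $\cl{SI}$, let $h(x,\cdot)$ be the quantile function of $Y$ given $X=x$. The table conditions say that $h(\cdot,v)$ is increasing for each $v\in(0,1)$. Thus $\mu$ is a finite mixture of the laws of $(X,h_l(X))$, with increasing functions $h_l$. Every such mixture belongs to $\cl{SI}$. By Carath\'eodory's theorem, at most $k$ of these laws suffice to reproduce the moments. This leaves at most $k^2$ columns.

Now let $\mathcal G$ be the set of all grids $x_1\le\ldots\le x_k$, $y_1\le\ldots\le y_{k^2}$ in $[0,1]$, together with a $k\times k^2$ probability table that satisfies the table conditions with respect to the order of the indices. The set $\mathcal G$ is compact and has an explicit semialgebraic description. Each of its points defines a law in $\mathcal C$, again by summation. The image of $\mathcal G$ under the polynomial moment map is compact, and it contains the moment vectors of all finitely supported laws in $\mathcal C$. These laws are weakly dense in $\mathcal C$, since rounding both coordinates down to multiples of $1/n$ preserves the defining inequalities. Hence the image equals $\mathcal M_D(\mathcal C)$. The remaining claims follow from \cite{Tarski}.\qed

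\section{Proofs from Section \ref{sec:spectral}}\label{app:B}

\noindent\textsc{Proof of Theorem \ref{thm:spectral}.}
For a finite measure $\nu$ on $[0,1]$, write $\nu_j:=\int z^j\,\nu(dz)$ and
\[
I_\nu(\psi):=\frac12\iint\psi(|z-z'|)\,\nu(dz)\,\nu(dz').
\]
Expanding $(z-z')^2$ and $(z-z')^4$, and using \eqref{eq:kernel}, we find
\begin{align}
I_\nu(\varphi)&=9\,(\nu_0\nu_2-\nu_1^2)-(\nu_0\nu_4-4\nu_1\nu_3+3\nu_2^2),\label{eq:Iphi}\\
s_j(\sigma_\nu)&=\alpha_j\,\nu_0^2+2\beta_j\,(\nu_0\nu_2-\nu_1^2)+2\,I_\nu(\psi_j).\label{eq:sj}
\end{align}

To prove (i), let $\mu\in\cl{PQD}$. With $x^+:=\max\{x,0\}$, define
\[
\nu(\,\cdot\,):=\E\big[W\,\ind_{\{T^+\in\,\cdot\,\}}\big],\qquad \eta:=\E[W|R|].
\]
Then $\nu_0=\eps$, and $|m_j|\le\eps$ and $\nu_j\le\eps$ for all $j$. On $\{T<0\}$ we have $R\le T<0$. Hence $|m_j-\nu_j|\le\eta$, and therefore
\begin{equation}\label{eq:prod}
|m_im_j-\nu_i\nu_j|\le2\eps\eta\qquad\text{for all }i,j\in\N_0 .
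\end{equation}

\emph{Step 1: the margins.} For $s,t\in[0,1]$, put
\begin{align*}
F(s)&:=\Prob(U\le s), & F_0(s)&:=\nu([0,s])=\E[W\ind_{\{T\le s\}}],\\
G(t)&:=\Prob(T>t), & G_0(t)&:=\nu((t,1])=\E[W\ind_{\{T>t\}}].
\end{align*}
Note that $|1-W|=|R|/3$, that $T^+\le X\le\frac32W$, and that $(1-U)^+\le Y\le\frac32W$. This gives
\begin{align*}
\int_0^1|G-G_0|&\le\E\big[|1-W|\,T^+\big]\le\tfrac12\eta,\\
\int_0^1|F-F_0|&\le\E\big[|1-W|\,(1-U)^+\big]+\E\big[W|T-U|\big]\le\tfrac32\eta .
\end{align*}
Since $\int_0^1G=\E[T^+]\le\frac32\eps$ and $F_0\le\eps$, it follows that
\begin{equation}\label{eq:margins}
\int_0^1\!\!\int_0^1|F(s)G(t)-F_0(s)G_0(t)|\,ds\,dt\ \le\ \tfrac94\eps\eta+\tfrac12\eps\eta\ \le\ 3\eps\eta .
\end{equation}

\emph{Step 2: the excess.} Because $\mu\in\cl{PQD}$, the function
\[
c(s,t):=\Prob(U\le s,\,T>t)-F(s)\,G(t)
\]
is non-negative. Let $\Omega:=\{(s,t):0<s<t<1\}$ and $\psi\in\mathcal P$. As in Hoeffding's covariance formula (see \cite{Lehmann}), we integrate indicators of quadrants. For $u\ge0$ and $v\le1$, the conditions $\psi(0)=\psi'(0)=0$ give
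\[
\psi\big((v-u)^+\big)=\iint_\Omega\psi''(t-s)\,\ind_{\{u\le s\}}\,\ind_{\{v>t\}}\,ds\,dt .
\]
Integrate this identity once against the law of $(U,T)$ and once against $\nu\otimes\nu$. The second integral equals $I_\nu(\psi)$. Further, write $\psi(r)=r^2(1+r/3)\,\chi(r)$ with a polynomial $\chi$, so that $\psi(R)=\chi(R)\,WR^2$. We obtain
\begin{equation}\label{eq:master}
\begin{split}
\E[\psi(R)]-I_\nu(\psi)={}&\iint_\Omega\psi''(t-s)\,c(s,t)\,ds\,dt+\E\big[\chi(R)\,WR^2\,\ind_{\{R<0\}}\big]\\
&+\iint_\Omega\psi''(t-s)\,\big(F(s)G(t)-F_0(s)G_0(t)\big)\,ds\,dt .
\end{split}
\end{equation}
Define
\[
\Gamma:=\iint_\Omega c(s,t)\,ds\,dt+\E\big[WR^2\,\ind_{\{R<0\}}\big],
\]
and note that both integrands are non-negative. From the coefficients of $\psi$, one can compute an integer $N_\psi$ that bounds $|\psi''|$ on $[0,1]$ and $|\chi|$ on $[-3,0]$. By \eqref{eq:margins} and \eqref{eq:master},
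\begin{equation}\label{eq:psi}
\big|\E[\psi(R)]-I_\nu(\psi)\big|\le N_\psi\,(\Gamma+3\eps\eta).
\end{equation}
For $\psi=\varphi$, we have $\varphi''(r)=18-12r^2\in[6,18]$ on $[0,1]$, and $\chi(r)=9-3r\ge6$ on $[-3,1]$. In this case, \eqref{eq:master} gives
\[
\E[\varphi(R)]-I_\nu(\varphi)\ge6\Gamma-54\eps\eta .
\]
The coefficients in \eqref{eq:Iphi} have absolute sum $26$. By \eqref{eq:prod}, the left-hand side is thus at most $\Delta+52\eps\eta$. Hence
\begin{equation}\label{eq:Gamma}
6\Gamma\le\Delta+106\,\eps\eta .
\end{equation}

\emph{Step 3: the error term.} We have $\varphi(R)\ge6WR^2$ and $\E[\varphi(R)]\le|\Delta|+26\eps^2$. By the Cauchy--Schwarz inequality, $\eta^2\le\eps\,\E[WR^2]$. Using $\eps\le4/3$, we get
\[
(\eps\eta)^2\le\frac{\eps^3|\Delta|+26\eps^5}{6}\le\frac{\Delta^2+\eps^6}{12}+\frac{13}{3}\,\eps^5\le5\Theta .
\]
So $\eps\eta\le3\sqrt\Theta$, and \eqref{eq:Gamma} gives $\Gamma\le54\sqrt\Theta$. The right-hand side of \eqref{eq:psi} is therefore at most $63N_\psi\sqrt\Theta$. Comparing \eqref{eq:sj} with Definition \ref{def:stat}, and applying \eqref{eq:prod} once more, we arrive at
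\[
|S_j-s_j(\sigma_\nu)|\le\big(24|\beta_j|+126\,N_{\psi_j}\big)\sqrt\Theta .
\]
This proves (i).

To prove (ii), condition on the number of points of $\Pi$. With no point, $W=0$ and $R=-3$. With one point $z$, we have $W=1$, $T=z$, and $R=0$. With two points $z,z'$, we have $R=|z-z'|$. The probabilities of one, two, and more points are $\tau+O(\tau^2)$, $\tau^2/2+O(\tau^3)$, and $O(\tau^3)$. Given their number, the points are i.i.d.\ with law $\nu$. Hence
\[
m_j=\tau\nu_j+O(\tau^2),\qquad \E[\psi(R)]=\tau^2I_\nu(\psi)+O(\tau^3)\quad\text{for }\psi\in\mathcal P,
\]
and (ii) follows from \eqref{eq:Iphi} and \eqref{eq:sj}.

To prove (iii), let $\sigma=\sum_mw_m\delta_{\lambda_m}$ be a finite sum. For small $\kappa>0$, the function
\[
1+2\kappa\sum_m\lambda_m^{-1}\sqrt{w_m}\,\cos(2\pi mz)
\]
is the density of a probability measure $\nu$ on $[0,1]$, and $\sigma_\nu=\kappa^2\sigma$.\qed

\bigskip
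\noindent\textsc{Proof of Theorem \ref{thm:nonsemi}.}
The statistics $\eps,\Delta,S_0,S_1,S_2$ are polynomial functions on $\mathcal M_8(\mathcal C)$. Let $\Lambda'$ be the set of all $x>0$ with the following property: for every $\delta>0$, some point of $\mathcal M_8(\mathcal C)$ satisfies
\begin{equation}\label{eq:def}
0<\eps<\delta,\qquad|\Delta|<\delta\eps^2,\qquad\big|S_j-\tfrac14x^{j+2}\eps^2\big|<\delta\eps^2\quad(j=0,1,2).
\end{equation}
If $\mathcal M_8(\mathcal C)$ were semialgebraic, then $\Lambda'$ would be a finite union of points and intervals. It therefore suffices to show that $\Lambda'=\Lambda$.

Let $x=\lambda_m$. The measure $\nu(dz)=(1+\cos 2\pi mz)\,dz$ has $s_j(\sigma_\nu)=x^{j+2}/4$. By Theorem \ref{thm:spectral}\,(ii), the law $\mu_{\nu,\tau}$ satisfies \eqref{eq:def} for small $\tau$. The inequalities are strict, and $\mu_{\nu,\tau}$ lies in the weak closure of $\mathcal C$. Hence $x\in\Lambda'$.

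Conversely, let $x\in\Lambda'$. For $\delta>0$, choose a law in $\mathcal C$ that satisfies \eqref{eq:def}. Let $\nu$ be given by Theorem \ref{thm:spectral}\,(i), and put $\sigma^\delta:=\eps^{-2}\sigma_\nu$. Since $\Theta/\eps^4<\delta^2+\delta$, we have $s_j(\sigma^\delta)\to x^{j+2}/4$ for $j=0,1,2$ as $\delta\downarrow0$. Thus
\[
\operatorname{dist}(x,\Lambda)^2\,s_0(\sigma^\delta)\le\int(y-x)^2\,\sigma^\delta(dy)\to0,\qquad\text{while}\quad s_0(\sigma^\delta)\to x^2/4>0 .
\]
So $x$ lies in the closure $\Lambda\cup\{0\}$ of $\Lambda$. As $x>0$, it lies in $\Lambda$.\qed

\section{Proofs from Section \ref{sec:undec}}\label{app:C}

\noindent\textsc{Proof of Proposition \ref{prop:dioph}.}
Let $N:=2r$ and $P_1(k_1,\ldots,k_N):=P(k_1-2k_2,\ldots,k_{N-1}-2k_N)$. The product of $P_1(\pm k_1,\ldots,\pm k_N)$ over all $2^N$ choices of signs is even in each variable. It therefore equals $P_2(k_1^2,\ldots,k_N^2)$ for an integer polynomial $P_2$. Let $d$ bound the degree of $P_2$, and define the integer polynomial
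\[
A(x_0,\ldots,x_N):=(x_1\cdots x_N)^{2d}\,\Big(2\,P_2\Big(\frac{x_0}{x_1},\ldots,\frac{x_0}{x_N}\Big)^2+1-100\,x_0\Big).
\]
The term $1-100x_0$ singles out the point $\lambda_1$, because $100\lambda_2<1<100\lambda_1<3$. Consider a point of $\Lambda^{N+1}$. If $x_0\ne\lambda_1$, then $A>0$. If $x_0=\lambda_1$ and $x_i=\lambda_{k_i}$, then $x_0/x_i=k_i^2$. In this case, $A$ is negative if the integer $P_2(k_1^2,\ldots,k_N^2)$ vanishes, and it is positive otherwise.

If $P$ has no integer zero, it follows that $A>0$ on $\Lambda^{N+1}$. If $P(n_1,\ldots,n_r)=0$, choose large and rapidly increasing integers $k_2,k_4,\ldots,k_N$, and put $k_{2i-1}:=n_i+2k_{2i}$. Then $k_1,\ldots,k_N$ are distinct and at least $2$. Hence $A(y_0,\ldots,y_N)<0$ for the \emph{distinct} points $y_0:=\lambda_1$ and $y_i:=\lambda_{k_i}$, $i=1,\ldots,N$.

It remains to express this alternative through moments. For a finite measure $\sigma$ on $\Lambda$ and $x=(x_0,\ldots,x_N)$, put
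\[
\omega_i(x):=\int\prod_{j\ne i}(y-x_j)^2\,\sigma(dy),\qquad
J:=\int A(x)\prod_{i<j}(x_i-x_j)^2\prod_{i=0}^N\omega_i(x)^{N-i}\;\sigma^{\otimes(N+1)}(dx).
\]
Expansion turns $J$ into a computable integer polynomial in finitely many of the $s_j(\sigma)$. It is homogeneous of degree $(N+1)(N+2)/2$, and the largest index that occurs is bounded in terms of $N$ and $d$. If $A>0$ on $\Lambda^{N+1}$, then $J\ge0$. This gives (i).

For (ii), take $\sigma=\sum_{i=0}^Nt^i\delta_{y_i}$ with $t>0$. Only tuples with distinct entries contribute to $J$. These are given by $x_i=y_{\theta(i)}$, where $\theta$ is a permutation of $\{0,\ldots,N\}$. For such a tuple, $\omega_i(x)=t^{\theta(i)}\prod_{j\ne i}(x_i-x_j)^2$. Consequently,
\[
J=t^{N(N+1)/2}\sum_\theta c_\theta\,A(y_{\theta(0)},\ldots,y_{\theta(N)})\;t^{\sum_i(N-i)\theta(i)},
\]
with constants $c_\theta>0$ that do not depend on $t$. By the rearrangement inequality, the last exponent is minimal for the identity and for no other permutation. Hence $J<0$ for small $t$. Finally, if the degree of $J$ is odd, replace $J$ by $s_0J$.\qed

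\bigskip
\noindent\textsc{Proof of Theorem \ref{thm:main}.}
Write $\Xi:=\eps^4+\Theta$ and $S:=(S_0,\ldots,S_L)$. To prove (i), let $\mu\in\cl{PQD}$, let $\nu$ be given by Theorem \ref{thm:spectral}\,(i), and put $s:=(s_j(\sigma_\nu))_{j\le L}$. Then $J(s)\ge0$ by Proposition \ref{prop:dioph}\,(i). The entries of $s$ lie in $[0,\eps^2]$, and they differ from those of $S$ by at most $C\sqrt\Theta$. So the entries of both vectors are bounded in absolute value by $2C\sqrt\Xi$. Exchanging the $e$ factors of each monomial one at a time gives
\[
|J(S)-J(s)|\le\|J\|\,e\,C\sqrt\Theta\,\big(2C\sqrt\Xi\big)^{e-1}\le M\,\Theta^{1/2}\,\Xi^{(e-1)/2}.
\]
Since $\Theta\le\Xi$, it follows that
\[
J(S)^3\ge-M^3\,\Theta^{3/2}\,\Xi^{3(e-1)/2}\ge-M^3\,\Theta\,\Xi^{3e/2-1}.
\]
This is the inequality $Q_P(\mu)\ge0$.

To prove (ii), combine Proposition \ref{prop:dioph}\,(ii) with Theorem \ref{thm:spectral}\,(iii) and the homogeneity of $J$. This yields a probability measure $\nu$ with $\gamma:=J(s_0(\sigma_\nu),\ldots,s_L(\sigma_\nu))<0$. By Theorem \ref{thm:spectral}\,(ii), the laws $\mu_{\nu,\tau}$ satisfy $J(S)=\gamma\tau^{2e}+O(\tau^{2e+1})$, $\Theta=O(\tau^5)$, and $\Xi=O(\tau^4)$. Inserting this into \eqref{eq:Q}, we get
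\[
Q_P(\mu_{\nu,\tau})=\gamma^3\tau^{6e}+O(\tau^{6e+1}),
\]
which is negative for small $\tau$. The function $Q_P$ is weakly continuous, and $\mu_{\nu,\tau}$ lies in the weak closure of every admissible class. This proves (ii).\qed

\bigskip
\noindent\textsc{Proof of Corollary \ref{cor:unbounded}.}
Let $Q:=Q_P$ have order $D\ge1$ and degree at most $q\ge1$. Write $Q(f,g)$ for its value at the mixed moments of $f$ and $g$. For increasing real-valued functions $f,g,h_0,h_1,h_2$, put
\[
Z:=\big((h_1-h_0)^2-f(1-f)\big)^2+\big((h_2-h_0)^2-g(1-g)\big)^2,\qquad\rho:=\E[Z+Z^D].
\]
With $M':=q\,\|Q\|\,2^{(D+1)q}$, consider the inequality
\begin{equation}\label{eq:five}
Q(f,g)^3+M'^3\rho\,(1+\rho)^{2q}\ge0 .
\end{equation}

Suppose that $P$ has no integer zero, and that the underlying measure is log-supermodular. Let $\bar f,\bar g$ be the truncations of $f,g$ to $[0,1]$. They are increasing, so $Q(\bar f,\bar g)\ge0$ by Theorem \ref{thm:main}\,(i). Put $\delta:=\max\{|f-\bar f|,|g-\bar g|\}$. Where $f\notin[0,1]$, we have $f(1-f)\le-|f-\bar f|$, and likewise for $g$. Hence $\delta^2\le Z$. For $i+j\le D$,
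\[
|f^ig^j-\bar f^i\bar g^j|\le(1+\delta)^D-1\le2^D\max\{\delta,\delta^D\}\le2^D\sqrt{Z+Z^D}.
\]
So the corresponding moments differ by at most $2^D\sqrt\rho$, and all of them are bounded in absolute value by $2^{D+1}\sqrt{1+\rho}$. As in the preceding proof, we obtain $Q(f,g)\ge-M'\sqrt\rho\,(1+\rho)^{(q-1)/2}$. Cubing gives \eqref{eq:five}.

Suppose that $P$ has an integer zero. By Theorem \ref{thm:main}\,(ii), there are increasing $f,g:\{0,1\}^n\to[0,1]$ and a product measure with $Q(f,g)<0$. Put
\[
h_0(\xi):=\xi_1+\ldots+\xi_n,\qquad h_1:=h_0+\sqrt{f(1-f)},\qquad h_2:=h_0+\sqrt{g(1-g)} .
\]
The square roots take values in $[0,1/2]$, so these functions are non-negative and increasing. Moreover, $\rho=0$, and \eqref{eq:five} fails. In each of the stated settings, \eqref{eq:five} is therefore true exactly when $P$ has no integer zero. The claim follows from \cite{Mat}.\qed

\end{document}
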